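\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Sim}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The rate of convergence of ordinal embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ordinal embedding of $n$ points of $\R^d$ is a configuration in which
comparisons of distances have the same outcomes as for the original
points. As the points fill a domain, every such embedding is known to
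approach them, up to a similarity. We determine the rate of this
convergence for random points.

Suppose that the points are drawn independently from a density bounded
above and below on a connected domain satisfying a cone condition. If
every point ranks the others by distance, the worst ordinal embedding has
root mean square error $\Theta(n^{-2})$ in probability. If all distances
are compared, the error is $\Theta(n^{-3})$. This holds in every
dimension and for every finite moment of the error, and no estimator does
better. The largest error of a point is $n^{-2+o(1)}$ and $n^{-3+o(1)}$,
respectively. The earlier bounds were about $n^{-1/(2d)}$ and $n^{-1/d}$,
and about $n^{-1}$ on the line. We also show that rankings determine an
arbitrary $\alpha$-dense set to within $O(\alpha)$, improving on
$O(\sqrt\alpha)$.
\end{abstract}

\section{Introduction}

Many data sets record comparisons of distances and not the distances
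themselves. A subject in an experiment may say which of two sounds is
closer to a third one, and a sensor may know in which order the signals
of other sensors reach it. One then looks for points of $\R^d$ that
reproduce all the answers. This task is called \emph{non-metric
multidimensional scaling} or \emph{ordinal embedding}. It goes back to
Shepard~\cite{S62} and Kruskal~\cite{K64}.

In 1966, Shepard~\cite{S66} observed in simulations that the order of the
distances between a modest number of random points fixes these points
almost exactly, up to a similarity. Kleindessner and von
Luxburg~\cite{KL14} proved that the error tends to zero as the points
become dense in a domain. Arias-Castro~\cite{A17} gave rates. If every
point of a sufficiently regular domain is within distance $\alpha$ of a
data point, the error is $O(\alpha)$ when all distances are compared, and
$O(\sqrt\alpha)$ when only distances with a common endpoint are compared.
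On an interval, Ellenberg and Jain~\cite{EJ19} improved the second bound
to $\alpha^{1-o(1)}$. Using sets without three-term progressions, they
showed that this exponent is optimal in the worst case. They left the
rate in higher dimensions open, and explored it numerically. A different
model, with noisy answers, was studied by Jain, Jamieson and
Nowak~\cite{JJN16}.

For $n$ random points, $\alpha$ is of order $(\ln n/n)^{1/d}$. Up to
factors $n^{o(1)}$, the results above give errors $n^{-1/d}$ and
$n^{-1/(2d)}$, and $n^{-1}$ on the line. To our knowledge these are the
best bounds available. In this paper, we show that the true rates are
$n^{-3}$ and $n^{-2}$, whatever the dimension.

\subsection{Detectors and bisectors}

Our starting point is the work of Foucaud, Klasing and
Slater~\cite{FKS14} on \emph{centroidal bases}. There, a vertex of a
graph is identified by the order of its distances to $k$ detectors. They
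observe that the unit of information is a \emph{pair} of detectors, which
tells on which side of its bisector a vertex lies. Counting the possible
orders gives a lower bound on $k$. Spreading the bisectors evenly shows
that $k$ detectors can resolve a path with $\Theta(k^2)$ vertices. Thus
the resolution is set by the spacing of the bisectors, which is much
finer than the spacing of the detectors.

Among $n$ random points, a given point is typically at distance about
$n^{-2}$ from the nearest bisector of two others. So it cannot move much
further if the others stay in place. This suggests the exponent, and we
claim no credit for the guess (see also the experiments of~\cite{EJ19}).
The difficulty is that our detectors are themselves unknown. They may all
move at once, in a way that depends on the sample.

\subsection{Ordinal embeddings}\label{sec:def}

Throughout, $d\geq1$ is fixed and $\Omega\subset\R^d$ is a nonempty
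connected open set of diameter at most~1. We assume the \emph{cone
condition}: there is $r>0$ such that every $z\in\Omega$ has a ball of
radius $r$ whose convex hull with $z$ lies in $\Omega$. After scaling,
this covers all bounded convex domains and all bounded connected
Lipschitz domains. A \emph{random sample} $x=(x_1,\ldots,x_n)$ consists of
independent points with a density $f$ on $\Omega$ that is bounded above
and below by positive constants. Constants may depend on $\Omega$ and
$f$.

\begin{definition}
Let $x,y\in(\R^d)^n$. We say that $y$ is \emph{$4$-consistent} with $x$
if
$$|x_i-x_j|<|x_k-x_l|\quad\Longrightarrow\quad|y_i-y_j|<|y_k-y_l|$$
whenever $i\neq j$ and $k\neq l$. We say that $y$ is
\emph{$3$-consistent} with $x$ if this holds whenever, in addition,
$j=k$. The corresponding comparisons are called \emph{$4$-comparisons}
and \emph{$3$-comparisons}.
\end{definition}

A \emph{similarity} is a map $z\mapsto\lambda Rz+b$ with $\lambda>0$ and
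$R$ orthogonal. Applying one to $y$ preserves consistency. We write
$\|u\|_p=(\frac1n\sum_i|u_i|^p)^{1/p}$ and $\|u\|_\infty=\max_i|u_i|$,
and we set
$$\err_p(x,y)=\inf\{\|Sy-x\|_p : S\text{ is a similarity}\}.$$
The space of infinitesimal similarities is denoted by $\Sim$. It consists
of the vector fields $z\mapsto\lambda z+Az+b$ with $\lambda\in\R$ and $A$
skew-symmetric.

We treat $q=3$ and $q=4$ together. For $z,v\in(\R^d)^q$, let
\begin{align*}
\Phi(z)&=|z_1-z_2|^2-|z_{q-1}-z_q|^2,\\
L(z,v)&=\langle z_1-z_2,v_1-v_2\rangle-\langle z_{q-1}-z_q,v_{q-1}-v_q\rangle.
\end{align*}
A \emph{tie} is a $q$-tuple of distinct points of $\Omega$ with $\Phi=0$.
The letter $I$ always denotes a tuple $(i_1,\ldots,i_q)$ of distinct
indices from $[n]=\{1,\ldots,n\}$, and $x_I=(x_{i_1},\ldots,x_{i_q})$.
The number of such tuples is denoted by $(n)_q$.

\begin{observation}\label{obs:sign}
If $y=x+u$ is $q$-consistent with $x$ and $\Phi(x_I)\neq0$, then
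$$\Phi(y_I)=\Phi(x_I)+2L(x_I,u_I)+\Phi(u_I)$$
has the same sign as $\Phi(x_I)$.
\end{observation}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains geometric lemmas and two bounds. The
first says that, on a random sample, every estimator based on
$q$-comparisons has error $\Omega(n^{1-q})$. The second says that every
$3$-consistent embedding of an $\alpha$-dense set has error $O(\alpha)$.

In Section~\ref{sec:ties}, we study the tuples of a random sample that
are within $Kn^{1-q}$ of being ties. A point belongs to only about $K$ of
them, but they are well distributed when $K$ is a large constant.

In Section~\ref{sec:tight}, we prove our main result,
Theorem~\ref{thm:main}: for each finite $p$, all $q$-consistent
embeddings of a random sample satisfy $\err_p=O(n^{1-q})$ in probability.

\section{Preliminaries and bounds}\label{sec:prelim}

\subsection{Preliminary results}

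We begin with the continuous version of the problem and its
linearization. Statements like part~(a) appear in~\cite{A17,KL14}; we
include a short proof.

\begin{lemma}\label{lem:rigid}
(a) Let $\varphi:\Omega\to\R^d$ be continuous and not constant. Suppose
that $|z-a|<|z-b|$ implies
$|\varphi(z)-\varphi(a)|\leq|\varphi(z)-\varphi(b)|$. Then $\varphi$ is a
similarity.\\
(b) Let $v:\Omega\to\R^d$ be continuous. If
$L(z,(v(z_1),\ldots,v(z_q)))=0$ for every tie $z$, then $v\in\Sim$.
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_d$ be any orthonormal basis, and let the closed ball of
centre $z$ and radius $t$ lie in $\Omega$.

(a): A level set of $\varphi$ with at least two points is open by the
hypothesis, and it is closed in $\Omega$. Hence $\varphi$ is injective.
By continuity, $|z-a|=|z-b|$ implies
$|\varphi(z)-\varphi(a)|=|\varphi(z)-\varphi(b)|$, for any three points.
Put $a_j^\pm=\varphi(z\pm te_j)-\varphi(z)$ and
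$\delta_j=a_j^+-a_j^-\neq0$. For $j\neq k$, the points $z$ and
$z\pm te_j$ are equidistant from $z+te_k$ and $z-te_k$. Hence
$|a_k^+|=|a_k^-|$ and $\langle a_j^\pm,\delta_k\rangle=0$. So the
$\delta_k$ form an orthogonal basis, and $a_j^+,a_j^-$ are distinct
multiples of $\delta_j$ of the same length. Thus $a_j^++a_j^-=0$.

This shows that $\varphi$ preserves midpoints locally. It is therefore
locally affine, and affine since $\Omega$ is connected. As it sends
spheres about $z$ into spheres about $\varphi(z)$, it is a similarity.

(b): A tie $(z_1,z_2,z_3)$ gives ties $(z_1,z_2,z_2+h,z_3+h)$ for small
$h\neq 0$. Letting $h\to0$, we may assume $q=3$. Put
$a_j^\pm=v(z\pm te_j)-v(z)$. The ties used in~(a) give
$$\langle e_k,a_k^++a_k^-\rangle=0,\qquad
2\langle e_k,a_j^\pm\rangle=\mp\langle e_j,a_k^+-a_k^-\rangle\quad(j\neq k).$$
Again $a_j^++a_j^-=0$, so $v(z)=Az+b$. Finally,
$\langle e,Ae\rangle$ is the same for all unit vectors $e$, so the
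symmetric part of $A$ is scalar.
\end{proof}

Next, we describe near-ties that hold a point in place. After decreasing
$r$, we can assign to each $z\in\Omega$ a point $c(z)$ with
$|z-c(z)|\geq5r$ such that the convex hull of $z$ and the ball
$B(c(z),r)$ lies in $\Omega$. We take $c$ measurable, with finitely many
values. For each of the $2d$ signed coordinate vectors $e$, let
$$A(z,e)=B\Big(\frac{z+c(z)}2+\frac r4e,\ \frac r{8\sqrt d}\Big).$$
Let $\Omega_0$ be the compact set of points at distance at least $r/32$
from $\R^d\setminus\Omega$. An \emph{$\eps$-tie of type $(e,\pm)$} is a
tuple $z\in\Omega\times\Omega_0^{q-1}$, with pairwise distances at least
$r/32$, such that $z_2\in A(z_1,e)$ and $0<\pm\Phi(z)\leq\eps$. There are
$4d$ types. A set is \emph{$\alpha$-dense} if every point of $\Omega$ is
within distance $\alpha$ of it.

\begin{lemma}\label{lem:volume}
The following hold for small $\eps$ and $\alpha$.\\
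(a) Fix $z_1\in\Omega$ and $z_2\in A(z_1,e)$. The set of
$(z_3,\ldots,z_q)$ completing an $\eps$-tie of type $(e,\pm)$ has volume
at least $c\eps$, for a constant $c>0$.\\
(b) For $q=3$, every point of an $\alpha$-dense subset of $\Omega$ is the
first entry of an $O(\alpha)$-tie of each type within that subset.\\
(c) Fix $\kappa>0$ and all entries but one of $z\in\Omega^q$. The values
of the remaining entry for which $|\Phi(z)|\leq\eps$ and all pairwise
distances are at least $\kappa$ form a set of volume $O_\kappa(\eps)$.
\end{lemma}
\begin{proof}
(a) and (b): If $q=4$, first choose any $z_3$ with
$r/32\leq|z_3-z_2|\leq r/16$. In both cases, choose $z_q$ within $r/16$
of $z_{q-1}+z_2-z_1$. Then $z_2,z_{q-1}$ are within $7r/16$ of
$(z_1+c(z_1))/2$, and $z_q$ is within $7r/8$ of $c(z_1)$. So every
requirement holds, except possibly the one on $\Phi$. That one asks $z_q$
to lie in a shell of thickness $\Theta(\eps)$ on a prescribed side of a
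sphere through $z_{q-1}+z_2-z_1$. Both claims follow.

(c): The set lies in a spherical shell or a slab of thickness
$O_\kappa(\eps)$.
\end{proof}

\begin{lemma}\label{lem:pin}
There is a constant $C_1\geq2$ with the following property. Let $y=x+u$
be $q$-consistent with $x\in\Omega^n$, let $i\in[n]$, and let
$\eps\leq\lambda\leq1$. Suppose that, for each type, there is an
$\eps$-tie $x_I$ of that type with $i_1=i$ and
$|u_{i_2}|,\ldots,|u_{i_q}|\leq\lambda$. Then $|u_i|\leq C_1\lambda$.
\end{lemma}
\begin{proof}
One of these tuples with $\Phi(x_I)<0$ gives $|y_i-y_{i_2}|\leq3$, so
$|u_i|\leq5$. The function $\psi(z)=|y_i-z|^2-|x_i-z|^2$ is affine, with
gradient $-2u_i$. Each of the given tuples satisfies
$\Phi(y_I)=\psi(x_{i_2})+O(\lambda)$.

Choose $e$ with $\langle u_i,e\rangle\geq|u_i|/\sqrt d$. By
Observation~\ref{obs:sign}, the types $(e,+)$ and $(-e,-)$ provide points
$z^\pm\in A(x_i,\pm e)$ with $\psi(z^+)\geq-O(\lambda)$ and
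$\psi(z^-)\leq O(\lambda)$. Hence
$$\frac{r|u_i|}{2\sqrt d}\leq2\langle u_i,z^+-z^-\rangle
=\psi(z^-)-\psi(z^+)\leq O(\lambda).\qedhere$$
\end{proof}

The last lemma is the usual least-squares choice of a similarity.

\begin{lemma}\label{lem:normal}
Let $x\in\Omega^n$, $\kappa>0$ and $w_1,\ldots,w_n\geq0$. Suppose that
$\sum w_i\leq1/\kappa$ and that
$\sum w_i|A(x_i)|^2\geq\kappa\sup_\Omega|A|^2$ for every affine map
$A:\R^d\to\R^d$. If $\eta=\|y-x\|_\infty$ is small enough in terms of
$\kappa$, there is a similarity $S$ such that $u=Sy-x$ satisfies
$\|u\|_\infty=O_\kappa(\eta)$ and $\sum w_i\langle u_i,v(x_i)\rangle=0$
for all $v\in\Sim$.
\end{lemma}
\begin{proof}
Minimize $\sum w_i|y_i-Tx_i|^2$ over the maps $T:z\mapsto\lambda Rz+b$
with $\lambda\geq0$ and $R$ orthogonal. Comparing with the identity shows
that $\sup_{z\in\Omega}|Tz-z|=O_\kappa(\eta)$, so $T$ is a similarity.
Take $S=T^{-1}$. Composing $T$ with the flow of $v\in\Sim$ and
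differentiating at time~0 gives the orthogonality.
\end{proof}

\subsection{Bounds}

Our lower bound counts the possible outcomes, as the one of~\cite{FKS14}
does. The count comes from Warren's theorem~\cite{W68}: $M\geq N$ real
polynomials of degree at most $k$ in $N$ variables take at most
$(4ekM/N)^N$ sign patterns in $\{-1,1\}^M$. Sign patterns were used for
other questions on ordinal embeddings in~\cite{ABD08}.

\begin{theorem}\label{thm:LB}
There is $c>0$ such that the following holds for large $n$. If $x$ is a
random sample and $y$ is any function of the outcomes of its
$q$-comparisons, then $\err_1(x,y)>cn^{1-q}$ with probability at least
$1-2^{-n}$.
\end{theorem}
\begin{proof}
The outcomes are the signs of at most $n^q$ quadratic polynomials in $dn$
variables, and almost surely none of them vanishes. By Warren's theorem,
$y$ takes at most $(Cn^{q-1})^{dn}$ values.

Fix one value and put $\eta=cn^{1-q}$. The images of $y$ under
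similarities lie in a linear space of dimension at most $d^2+d$. Hence
the set of $x\in\Omega^n$ with $\err_1(x,y)\leq\eta$ is covered by
$(C/\eta)^{d^2+d}$ balls of radius $3\eta$ for the norm $\|\cdot\|_1$.
Each ball has volume at most
$$e^n\Big(\int_{\R^d}e^{-|z|/(3\eta)}\,dz\Big)^n\leq(C\eta)^{dn}.$$
Since $f$ is bounded, the probability that $\err_1(x,y)\leq\eta$ is at
most $(C/\eta)^{d^2+d}(C'c)^{dn}$, with $C'$ independent of $c$. It
remains to take $c$ small.
\end{proof}

We now give an upper bound that needs no randomness. Step~1 of the proof
is essentially the convergence theorem of~\cite{A17,KL14}. Step~2 gives
the rate.

\begin{theorem}\label{thm:dense}
There is a constant $C$ such that, if $x$ consists of distinct points
forming an $\alpha$-dense subset of $\Omega$ and $y$ is $3$-consistent
with $x$, then $\err_\infty(x,y)\leq C\alpha$.
\end{theorem}
\begin{proof}
Otherwise there is a sequence of pairs $(x,y)$ with
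$\err_\infty/\alpha\to\infty$. As $\err_\infty\leq1$, we have
$\alpha\to0$. All limits are taken along this sequence, and we pass to
subsequences freely. We view each $y$ as a map $x_i\mapsto y_i$.

\medskip\noindent\textbf{Step 1: the error tends to zero.}
Fix a closed ball in $\Omega$. Normalize $y$ so that the image of the
data points in this ball has diameter~1 and contains the origin.

Suppose that the maps are uniformly bounded on $B(z,t)\subseteq\Omega$.
For $x_i\in B(z,2t)\setminus B(z,t)$, take $x_j,x_k\in B(z,t)$ near the
two ends of the diameter pointing to $x_i$, with $x_j$ the nearer to
$x_i$. Then $|x_j-x_i|<|x_j-x_k|$, so $|y_j-y_i|<|y_j-y_k|$. Hence the
maps are uniformly bounded on $B(z,2t)$. By repeated doubling and
connectedness, they are uniformly bounded on each compact subset of
$\Omega$.

Now suppose that $x_i,x_j\to z\in\Omega$ while $|y_i-y_j|\geq\eta>0$. Fix
a short vector $h\neq0$ and an integer $M$. For $1\leq s\leq M$, take
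data points $x_{k_s}\to z+3^{-s}h$. For $s<t$, consistency eventually
gives
$$|y_{k_s}-y_{k_t}|>|y_{k_t}-y_i|>|y_i-y_j|\geq\eta.$$
For large $M$ this contradicts boundedness.

So the maps converge, uniformly on compact sets, to a continuous map. It
is not constant by our normalization, and it is a similarity by
Lemma~\ref{lem:rigid}(a). After applying its inverse, $|y_i-x_i|\to0$
uniformly for $x_i\in\Omega_0$. Lemmas~\ref{lem:volume}(b)
and~\ref{lem:pin} then give $\|y-x\|_\infty\to0$.

\medskip\noindent\textbf{Step 2: rescaling the error.}
Apply Lemma~\ref{lem:normal} with weight~1 on $d+1$ data points tending
to the vertices of a fixed simplex in $\Omega$, and weight~0 elsewhere.
For the resulting $u$, put $\delta=\|u\|_\infty$. Then $\delta\to0$ and
$\alpha/\delta\to0$. The sets $\{(x_i,u_i/\delta)\}$ converge in the
Hausdorff metric to a compact set. Let $V(z)\neq\emptyset$ be its fibre
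over $z\in\Omega$.

Let $(a,z,b)$ be a tie, $v_a\in V(a)$ and $v_z\in V(z)$. Choose data
points $x_i\to a$ and $x_j\to z$ realizing these two values. For each
sign, density provides $x_k\to b$ with
$0<\pm\Phi(x_i,x_j,x_k)=O(\alpha)$. Divide the expression in
Observation~\ref{obs:sign} by $\delta$ and pass to the limit. We obtain
$v_b^\pm\in V(b)$ with
\begin{equation}\label{eq:limit}
\pm L\big((a,z,b),(v_a,v_z,v_b^\pm)\big)\geq0.
\end{equation}

Take $a=z-te$ and $b=z+te$, with $e$ a unit vector and $t$ small.
Then~\eqref{eq:limit} says that $\langle e,2v_z-v_a\rangle$ lies in the
convex hull of $\langle e,V(b)\rangle$. Writing $\ell(z)$ for the
diameter of $\langle e,V(z)\rangle$, we get
$2\ell(z)+\ell(a)\leq\ell(b)$. Exchanging $a$ and $b$ and adding gives
$\ell(z)=0$.

Thus $V(z)$ is a single point $v(z)$. The function $v$ is bounded and has
a closed graph, so it is continuous on $\Omega$. By~\eqref{eq:limit} and
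Lemma~\ref{lem:rigid}(b), $v\in\Sim$. By our normalization, $v$ vanishes
at the vertices of the simplex, so $v=0$. Hence $|u_i|=o(\delta)$
uniformly for $x_i\in\Omega_0$. Since $\alpha=o(\delta)$,
Lemmas~\ref{lem:volume}(b) and~\ref{lem:pin} give
$\|u\|_\infty=o(\delta)$, a contradiction.
\end{proof}

For $d=1$, the exponent of $\alpha$ is optimal by~\cite{EJ19}. We do not
know this for larger $d$.

\begin{question}
Can the exponent in Theorem~\ref{thm:dense} be improved when $d\geq2$?
\end{question}

\section{Near-ties in a random sample}\label{sec:ties}

From now on, $x$ is a random sample. Our first lemma counts near-ties
with two entries in prescribed sets, which may depend on the sample. To
afford a union bound over these sets, we average over blocks in which one
class of points is much larger than the others. Averaging over blocks
goes back to Hoeffding~\cite{H63}, and Conlon and Gowers~\cite{CG16}
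split a random set for a similar purpose.

Let $\eps=Kn^{1-q}$. We call a measurable function
$h:\Omega^q\to[-1,1]$ \emph{$C_0$-thin} if, whenever all entries but one
are fixed and the remaining one is drawn from $f$, the probability that
$h\neq0$ is at most $C_0\eps$. Put
$H(z_1,z_2)=\eps^{-1}\E\,h(z_1,\ldots,z_q)$, where $z_3,\ldots,z_q$ are
drawn independently from $f$. Then $|H|\leq C_0$. For $S,T\subseteq[n]$,
let
$$\Delta(S,T)=\frac1{\eps(n)_q}\sum_{I:\ i_1\in S,\ i_2\in T}h(x_I)
-\frac1{(n)_2}\sum_{i\in S,\ j\in T,\ i\neq j}H(x_i,x_j).$$

\begin{lemma}\label{lem:count}
Fix $C_0$ and $P\geq2$. Let $K\leq\sqrt n$ be large enough in terms of
$C_0$ and $P$, and let $h$ be $C_0$-thin. There is a random variable
$Z\geq0$ with $\E Z=O_{C_0,P}(K^{-P})$ such that, for all
$S,T\subseteq[n]$,
$$|\Delta(S,T)|\leq K^{-1/12}\,\frac{|S|+|T|}n+Z
\qquad\text{and}\qquad
|\Delta(S,[n])|\leq K^{-1/12}\,\frac{|S|}n+Z.$$
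\end{lemma}
\begin{proof}
Let $m=\lfloor\eps^{-1/(q-1)}\rfloor$. Then
$1/8\leq\eps m^{q-1}\leq1$ and $n^{3/4}/2\leq m\leq nK^{-1/3}$. A
\emph{block} consists of disjoint sets $V_1,\ldots,V_q\subseteq[n]$, the
first $q-1$ of size $m$ and the last of size $\lceil n/2\rceil$. Given a
block, put $S'=S\cap V_1$, $T'=T\cap V_2$ and $s=(|S'|+|T'|)/m$. For
$k\in V_q$, let $X_k$ be the sum of $h(x_I)$ over the tuples
$I\in V_1\times\cdots\times V_{q-1}\times\{k\}$ with $i_1\in S'$ and
$i_2\in T'$. Define
$$\Delta'=\frac1{\eps m^{q-1}|V_q|}\sum_{k\in V_q}X_k
-\frac1{m^2}\sum_{i\in S',\,j\in T'}H(x_i,x_j).$$
The averages of $\Delta'$ and $s$ over all blocks are $\Delta(S,T)$ and
$(|S|+|T|)/n$. So, for the first inequality, it suffices to fix a block
and prove that $|\Delta'|\leq K^{-1/12}s+Z'$ for all $S',T'$, with
$\E Z'=O(K^{-P})$.

\medskip\noindent\textbf{Truncation.}
Let $D_k$ count the tuples
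$I\in V_1\times\cdots\times V_{q-1}\times\{k\}$ with $h(x_I)\neq0$.
Consider a sequence of $t$ tuples from this product in which exactly $j$
tuples contain an index, other than $k$, that has not occurred before.
There are $O_t(m^{(q-1)j})$ such sequences. By thinness, $h$ is nonzero
on all tuples of the sequence with probability at most $(C_0\eps)^j$.
Hence $\E D_k^t=O_t(1)$ for every $t$.

Put $\beta=K^{1/12}$ and $X_k'=X_k\mathbf 1[D_k\leq\beta]$. Then
$|X_k-X_k'|\leq D_k\mathbf 1[D_k>\beta]$. This bound does not depend on
$S',T'$, and its expectation is $O(K^{-P})$.

\medskip\noindent\textbf{Concentration.}
Condition on the points indexed by $V_1,\ldots,V_{q-1}$, and fix $S',T'$.
The $X_k'$ are now independent and identically distributed. They are
bounded by $\beta$, and their second moment is at most
$\beta\cdot C_0\eps|S'|m^{q-2}\leq C_0\beta s$. Write $\bar s=s+K^{-P}$.
By Bernstein's inequality, their average differs from its expectation by
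more than $K^{-1/12}\bar s/16$ with probability at most
$$2\exp(-cnK^{-1/4}\bar s)\leq2\exp(-cK^{1/12}m\bar s).$$
The number of pairs with $|S'|+|T'|=t=ms$ is
$$\binom{2m}t\leq K^{Pt}(1+K^{-P})^{2m}\leq\exp(Pm\bar s\ln K).$$
Summing over $t\geq1$, the probability that some pair has such a
deviation is $O(\exp(-c'K^{1/12}))$. Even then the deviation is at most
$2\beta$. Undoing the truncation, we find that the first term of
$\Delta'$ is within $\frac12K^{-1/12}s+Z''$ of its conditional
expectation, for all $S',T'$, where $\E Z''=O(K^{-P})$.

\medskip\noindent\textbf{The conditional expectation.}
For $q=3$, this is exactly the second term of $\Delta'$. For $q=4$, each
$H(x_i,x_j)$ is replaced by an average over $V_3$. Given $x_i$ and $x_j$,
its $m$ terms are independent, bounded by $C_0$, and have mean
$H(x_i,x_j)$. By Hoeffding's inequality, all $m^2$ averages are within
$\frac12K^{-1/12}$ of their means, except with probability at most
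$2m^2\exp(-cmK^{-1/6})=O(K^{-P})$. The resulting error is at most
$\frac12K^{-1/12}|S'|/m$, or $2C_0$ on the exceptional event.

This proves the first inequality. For the second, repeat the argument
with $T'=V_2$ fixed and $s=|S'|/m$.
\end{proof}

The next lemma shows that the error of an embedding cannot be
concentrated on a small set of points.

\begin{lemma}\label{lem:tail}
There is $\gamma>0$, and for each $1\leq p<\infty$ there is $C_p$, with
the following property. For every $\delta>0$ there is $K_0$ such that,
for large $n$, the following holds with probability at least $1-\delta$.
If $x+u$ is $q$-consistent with $x$, $\|u\|_\infty\leq1$,
$\lambda\geq K_0n^{1-q}$, and $|u_i|>\lambda$ for at most $\gamma n$
indices, then $\|u\|_p\leq C_p\lambda$.
\end{lemma}
\begin{proof}
Choose $P\geq3$ with $2^P\geq C_1^{p+1}$. For
$0\leq l\leq l_0=\lceil\frac13\log_2n\rceil$, put $K_l=2^lK_0$ and
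$\eps_l=K_ln^{1-q}$. For large $n$ we have $K_l\leq\sqrt n$. By
Lemma~\ref{lem:volume}(c), the indicator of the $\eps_l$-ties of a given
type is $C_0$-thin for a constant $C_0$. Apply Lemma~\ref{lem:count},
with exponent $P+1$, to these indicators and to those obtained by
permuting the entries $2,\ldots,q$. By Markov's inequality, with
probability $1-O(1/K_0)$ all the variables $Z$ of level $l$ are at most
$K_l^{-P}$, for all $l$.

By Lemma~\ref{lem:volume}(a) and Hoeffding's inequality, there is a
constant $c_0>0$ such that, with probability $1-o(1)$, we also have
$\frac1{n-1}\sum_{j\neq i}H(x_i,x_j)\geq c_0$ for all $i$ and all these
indicators. Assume both events, and put $\gamma=c_0/(24C_0)<1$.

Let $T_l=\{i:|u_i|>C_1^l\lambda\}$ and $\tau_l=|T_l|/n$, so that
$\tau_l\leq\gamma$. Fix $l$ and a type. Let $S$ be the set of those $i$
for which every $\eps_l$-tie of this type with $i_1=i$ has another index
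in $T_l$. Put $s=|S|/n$. Counting the $\eps_l$-ties of this type with
$i_1\in S$ from below and from above gives
$$c_0s-K_l^{-1/12}s-K_l^{-P}\leq
3\big(2C_0s\tau_l+K_l^{-1/12}(s+\tau_l)+K_l^{-P}\big).$$
By the choice of $\gamma$, for large $K_0$ this implies
$s=O(K_l^{-1/12}\tau_l+K_l^{-P})$.

We have $\eps_l\leq C_1^l\lambda$. If $C_1^l\lambda\leq1$,
Lemma~\ref{lem:pin} shows that $T_{l+1}$ is contained in the union of the
$4d$ sets $S$. Otherwise $T_{l+1}$ is empty. Hence
$$\tau_{l+1}=O\big(K_l^{-1/12}\tau_l+K_l^{-P}\big).$$
For large $K_0$, induction gives $\tau_l\leq\gamma2^{-Pl}$ for
$l\leq l_0$. In particular, $T_{l_0}$ is empty. Therefore
$$\|u\|_p^p\leq\lambda^p\Big(1+\sum_{l<l_0}C_1^{p(l+1)}\tau_l\Big)
\leq(1+2C_1^p)\lambda^p.\qedhere$$
\end{proof}

We now define the quadratic form with which the near-ties will be
compared. Let $0<r_0\leq r/64$, and put
$$\omega(z)=\operatorname{dist}(z,\R^d\setminus\Omega),\qquad
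\chi(z_1,\ldots,z_q)=\prod_{a<b}\max(|z_a-z_b|-r_0,0).$$
Let $\nu$ be the measure $\omega(z)\,dz$. For a continuous function $F$,
positions $a\neq b$, and either sign, consider
\begin{equation}\label{eq:coarea}
(z_a,z_b)\longmapsto\frac1\eps\int F(z)\chi(z)\,
\mathbf 1[0<\pm\Phi(z)\leq\eps]\prod_{l\neq a,b}d\nu(z_l).
\end{equation}
Since $q\geq3$, at least one variable is integrated. On the support of
$\chi$, the gradient of $\Phi$ in that variable has length at least
$2r_0$. By the coarea formula, the functions~\eqref{eq:coarea} therefore
converge uniformly on $\overline\Omega^2$ as $\eps\to0$. The limit is
continuous and \emph{does not depend on the sign}.

For a vector field $v\in L^2(\nu)$, let
$$Q(v)=\lim_{\eps\to0}\frac1\eps\int L\big(z,(v(z_1),\ldots,v(z_q))\big)^2
\chi(z)\,\mathbf 1[0<\Phi(z)\leq\eps]\,d\nu^q(z).$$
Expanding the square and using~\eqref{eq:coarea}, we obtain continuous
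matrix-valued functions $D$ on $\overline\Omega$ and $\Gamma$ on
$\overline\Omega^2$ such that $Q=Q_\nu$. Here, for any finite measure
$\pi$ on $\overline\Omega$,
$$Q_\pi(v)=\int\langle v(z),D(z)v(z)\rangle\,d\pi(z)
+\iint\langle v(z),\Gamma(z,z')v(z')\rangle\,d\pi(z)\,d\pi(z').$$
The first integral collects the terms involving one position, and the
second those involving two.

\begin{lemma}\label{lem:coercive}
For a suitable $r_0$, there are $c_1>0$ and a weak neighbourhood
$\mathcal U$ of $\nu$ such that
$Q_\pi(v)\geq c_1\int|v|^2d\pi$ whenever $\pi\in\mathcal U$ and $v$ is
orthogonal to $\Sim$ in $L^2(\pi)$.
\end{lemma}
\begin{proof}
Each position contributes a positive semidefinite matrix to $D(z)$. By
Lemma~\ref{lem:volume}(a), the first position alone gives
$$\langle\xi,D(z)\xi\rangle\geq
c\int_{A(z,e)}\langle z-z_2,\xi\rangle^2\,dz_2\geq c_2|\xi|^2$$
for all $z\in\Omega$, with $c_2>0$. The bound $c_2|\xi|^2$ extends to
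$\overline\Omega$ by continuity.

Since $Q\geq0$, we have $Q(v)=0$ exactly when
$v(z)=-D(z)^{-1}\int\Gamma(z,z')v(z')\,d\nu(z')$. The operator on the
right is compact and produces continuous functions. So the null space of
$Q$ is finite-dimensional and consists of continuous fields. These are
the continuous fields on $\overline\Omega$ for which $L$ vanishes at
every tie with pairwise distances greater than $r_0$. As $r_0$ decreases
to~0, the null spaces decrease, and their intersection is $\Sim$ by
Lemma~\ref{lem:rigid}(b). Being finite-dimensional, they equal $\Sim$ for
small $r_0$. Fix such an $r_0$.

If the lemma fails, there are measures $\pi_k\to\nu$ and unit vectors
$v_k\in L^2(\pi_k)$, orthogonal to $\Sim$, with
$\limsup Q_{\pi_k}(v_k)\leq0$. Along a subsequence, the vector measures
$v_k\pi_k$ converge weakly. By the Cauchy--Schwarz inequality, the limit
is $v\nu$ for some $v$ with $\int|v|^2d\nu\leq1$. This $v$ is orthogonal
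to $\Sim$. The double integrals converge, since $\Gamma$ is continuous.

The matrix $D'=D-c_2\,\mathrm{Id}$ is positive semidefinite, so
$\langle v_k,D'v_k\rangle\geq2\langle v_k,D'g\rangle-\langle g,D'g\rangle$
for every continuous field $g$. Integrate against $\pi_k$, let
$k\to\infty$, and then let $g\to v$ in $L^2(\nu)$. This gives
$$0\geq\liminf Q_{\pi_k}(v_k)\geq Q(v)+c_2\Big(1-\int|v|^2d\nu\Big).$$
Hence $v$ is a unit vector with $Q(v)=0$. Then $v\in\Sim$, a
contradiction.
\end{proof}

\section{Tightness of the lower bound}\label{sec:tight}

We now show that every consistent embedding attains the bound of
Theorem~\ref{thm:LB}. A near-tie constrains $L$ from one side only.
However, the two signs are equally frequent, and so the one-sided
constraints add up to a bound on the sum of the squares of $L$.

\begin{theorem}\label{thm:main}
Let $q\in\{3,4\}$, $1\leq p<\infty$ and $\delta>0$. There are constants
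$c,C>0$ such that, for large $n$, a random sample $x$ satisfies
$$cn^{1-q}\leq\sup\{\err_p(x,y):y\text{ is $q$-consistent with }x\}
\leq Cn^{1-q}$$
with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
\textbf{Lower bound.} Apply Theorem~\ref{thm:LB} to a rule that picks one
consistent embedding for each possible outcome, and use
$\err_p\geq\err_1$.

\medskip\noindent\textbf{Upper bound: properties of the sample.}
We may assume $p\geq6$. Take $K_0$ from Lemma~\ref{lem:tail}, with
failure probability $\delta/4$. Let $K\geq K_0$ be a large constant,
chosen at the end, and let $\eps=Kn^{1-q}$. Below, the constants in
$O(\cdot)$ may depend on $p$ and $\delta$ but not on $K$. The terms
$o(1)$ tend to zero as $n\to\infty$ with $K$ fixed. All estimates are
uniform in $y$.

Put $w=\omega/f$, $w_i=w(x_i)$, and let $\pi$ be the measure with mass
$w_i/n$ at $x_i$. By the law of large numbers, almost surely
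$\pi\to\nu$ weakly, and the sample is $o(1)$-dense. Moreover, for a small
constant $\kappa>0$, eventually at most $\gamma n/2$ indices have
$w_i<\kappa$.

Let $\sigma_I$ be the sign of $\Phi(x_I)$, and define
$$\theta_I=\frac{\chi(x_I)\,w_{i_1}\cdots w_{i_q}}{\eps(n)_q}\,
\mathbf 1[0<|\Phi(x_I)|\leq\eps],\qquad
N_i=n\sum_{I\ni i}\theta_I.$$
We have $n\theta_I=O(1/K)$. By Lemma~\ref{lem:volume}(c), $\theta_I\neq0$
with probability $O(\eps)$. If $I$ and $J$ have different sets of
indices, then $\theta_I\theta_J\neq0$ with probability $O(\eps^2)$. Hence
$\E N_i^2=O(1)$, and $\|N\|_2=O(1)$ with probability at least
$1-\delta/4$.

We apply Lemma~\ref{lem:count}, with $P=2$, to constant multiples of the
functions
\begin{equation}\label{eq:h}
F(z)\,\chi(z)\,w(z_1)\cdots w(z_q)\,\mathbf 1[0<\pm\Phi(z)\leq\eps],
\end{equation}
with their entries taken in any order. Here $F$ is a coefficient of the
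linear form $L(z,\cdot)$, or a product of two such coefficients. There
are $O(1)$ such functions, and they are thin by
Lemma~\ref{lem:volume}(c). So with probability $1-O(1/K)$, all the
resulting variables $Z$ are at most $1/K$.

For large $K$ and $n$, all these properties and the conclusion of
Lemma~\ref{lem:tail} hold with probability at least $1-\delta$. We assume
them from now on.

\medskip\noindent\textbf{Normalization.}
Let $y$ be $q$-consistent with $x$, and hence $3$-consistent. By
Theorem~\ref{thm:dense} and Lemma~\ref{lem:normal}, after applying a
similarity we may assume that $u=y-x$ satisfies $\|u\|_\infty=o(1)$ and
is orthogonal to $\Sim$ in $L^2(\pi)$. Put
$$\rho=\Big(\frac1n\sum_iw_i|u_i|^2\Big)^{1/2}=o(1).$$
At most $\gamma n$ indices have $|u_i|>\rho\sqrt{2/(\kappa\gamma)}$. So
Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:moment}
\|u\|_p=O(\rho+K_0n^{1-q}).
\end{equation}
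It therefore suffices to prove that $\rho<K\eps=K^2n^{1-q}$.

Suppose that $\rho\geq K\eps$, and put $v=u/\rho$. By~\eqref{eq:moment},
$\|v\|_6=O(1)$. Write $L_I=L(x_I,v_I)$ and
$W_I=|v_{i_1}|+\cdots+|v_{i_q}|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:W}
\sum_I\theta_I(W_I+W_I^3)
=O\Big(\frac1n\sum_iN_i\big(|v_i|+|v_i|^3\big)\Big)=O(1).
\end{equation}

\medskip\noindent\textbf{Adding the constraints.}
We have $|L_I|\leq2W_I$ and $|\Phi(v_I)|\leq W_I^2$. If $\theta_I\neq0$,
Observation~\ref{obs:sign} gives
$2\sigma_IL_I\geq-\eps/\rho-\rho W_I^2$, and so
$$|L_I|\leq\sigma_IL_I+\eps/\rho+\rho W_I^2.$$
Multiply by $2\theta_IW_I$ and sum. By~\eqref{eq:W},
\begin{equation}\label{eq:key}
\sum_I\theta_IL_I^2\leq2\sum_I\theta_I\sigma_IW_IL_I+O(1/K)+o(1).
\end{equation}

\medskip\noindent\textbf{Evaluating the two sums.}
Let $\Lambda=K^{1/36}$. Define $\bar v_i=v_i$ if $|v_i|\leq\Lambda$, and
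$\bar v_i=0$ otherwise. Replacing $v$ by $\bar v$ affects only tuples
with $W_I>\Lambda$. For these, $L_I^2$ and $W_IL_I$ change by
$O(W_I^2)=O(W_I^3/\Lambda)$. By~\eqref{eq:W}, both sums
in~\eqref{eq:key} change by $O(1/\Lambda)$. Also
$\|v-\bar v\|_2\leq\|v\|_4^2/\Lambda$, so
$Q_\pi(\bar v)=Q_\pi(v)+O(1/\Lambda)$.

Expand the two sums for $\bar v$ in coordinates, and separate the two
signs of $\Phi$. We obtain $O(1)$ expressions of the form
$$\frac1{\eps(n)_q}\sum_Ih(x_I)\,g_{i_a}g'_{i_b},\qquad a\neq b,$$
where $h$ is one of the functions~\eqref{eq:h} and $g,g'\in\R^n$ satisfy
$\|g\|_\infty\|g'\|_\infty\leq\Lambda^2$. For a term involving only one
position, $g'$ is the all-ones vector. Write the positive and negative
parts of $g$ and $g'$ as integrals of indicators of their level sets. By
Lemma~\ref{lem:count}, each expression is within $O(\Lambda^2K^{-1/12})$
of
$$\frac1{(n)_2}\sum_{i\neq j}w_iw_j\,G(x_i,x_j)\,g_ig'_j,$$
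where $G$ is the corresponding function~\eqref{eq:coarea}.

Up to $o(1)$, we may replace $G$ by its limit, and this sum by the
integral against $\pi\times\pi$. When $g'$ is the all-ones vector, we may
also replace the second factor $\pi$ by $\nu$, since the limit of $G$ is
uniformly continuous. That limit is the same for both signs. So the two
signs contribute equally on the left of~\eqref{eq:key}, and they cancel
on the right. As $\Lambda^2K^{-1/12}=1/\Lambda=K^{-1/36}$, we get
\begin{align*}
\sum_I\theta_IL_I^2&=2Q_\pi(v)+O(K^{-1/36})+o(1),\\
\sum_I\theta_I\sigma_IW_IL_I&=O(K^{-1/36})+o(1).
\end{align*}
The field $v$ is a unit vector of $L^2(\pi)$ orthogonal to $\Sim$, so
$Q_\pi(v)\geq c_1$ by Lemma~\ref{lem:coercive}. Now~\eqref{eq:key} gives
$2c_1\leq O(K^{-1/36})+o(1)$. This is false if $K$, and then $n$, are
large enough.
\end{proof}

The theorem also determines the exponent of the largest error.

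\begin{corollary}\label{cor:max}
Let $q\in\{3,4\}$ and $\eta>0$. With probability tending to~1, a random
sample $x$ satisfies
$$cn^{1-q}\leq\sup\{\err_\infty(x,y):y\text{ is $q$-consistent with }x\}
\leq n^{1-q+\eta},$$
where $c$ is the constant of Theorem~\ref{thm:LB}.
\end{corollary}
\begin{proof}
We have $\err_1\leq\err_\infty\leq n^{1/p}\err_p$. Apply
Theorem~\ref{thm:LB} as above, and Theorem~\ref{thm:main} with $p>1/\eta$
and $\delta$ arbitrarily small.
\end{proof}

Our argument does not determine the factor $n^{o(1)}$ that remains in
Corollary~\ref{cor:max}.

\begin{question}
What is the exact order of the largest error of a point? Does it exceed
$n^{1-q}$ by at most a power of $\ln n$?
\end{question}

The constant $C$ of Theorem~\ref{thm:main} comes from compactness
arguments and is not explicit. This leaves one more question.

\begin{question}
For the uniform distribution on a ball, how does the error depend on $d$
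when $d$ grows with $n$?
\end{question}

\end{document}
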